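\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryA}{Corollary A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ccs}{\mathcal{C}^{cs}}
\newcommand{\Cu}{\mathcal{C}^{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\ep}{\epsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Quasi-invariant measures and equilibrium states for hyperbolic flows: a proof of uniqueness by counting intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the strong unstable foliation of a topologically mixing Anosov flow has, up to scale, exactly one transverse measure with the Jacobian determined by a given H\"older potential. The measure is a limit of weighted counts of intersection points of unstable and center stable discs, and the same counts show that it is unique. No symbolic dynamics, mixing of measures, or previously constructed leaf measures are used. We deduce the characterization of the equilibrium state by its unstable conditionals, due to Carrasco and Rodriguez-Hertz.
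\end{abstract}

\section{Introduction and Main Results}

This note is about the measures that a hyperbolic flow induces along and across its strong unstable foliation. Its purpose is to prove the main results of P.~Carrasco and F.~Rodriguez-Hertz \cite{CRH} directly from the local product structure and the density of unstable leaves.

Let $\Phi=\{\Phi_t\}_{t\in\R}$ be a $\mathcal C^2$ Anosov flow on a closed manifold $M$. Thus there is an invariant splitting $TM=E^s\oplus E^c\oplus E^u$, where $E^c$ is the flow direction, and for some metric and some $\lambda<1$ both $D\Phi_t|E^s$ and $D\Phi_{-t}|E^u$ have norm at most $\lambda^t$ for $t\geq0$. The unstable leaves $W^u(x)$ are tangent to $E^u$, and the center stable leaves $W^{cs}(x)$ to $E^c\oplus E^s$. When $E^u$ is one-dimensional and orientable, the unstable leaves are the orbits of the horocyclic flow $\Phi^u$.

\smallskip
\noindent\textbf{Convention.} As in \cite{CRH}, $\Phi$ is transitive and is not a suspension (with constant roof). By \cite{Plante}, every unstable leaf is then dense in $M$. We put no condition on the dimension or orientability of $E^u$.
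\smallskip

By theorems of Furstenberg \cite{Fur}, Marcus \cite{Marcus} and Bowen and Marcus \cite{BM}, in increasing generality, the unstable foliation has only one invariant transverse measure up to scale. To state the quasi-invariant version, fix a H\"older function $\varphi:M\to\R$, let $h(x)=\exp\int_0^1\varphi(\Phi_sx)\,ds$, and for $y\in W^u(x)$ put
\[
\Delta(x,y)=\prod_{j=1}^{\infty}\frac{h(\Phi_{-j}y)}{h(\Phi_{-j}x)}
=\exp\int_0^\infty\big(\varphi(\Phi_{-s}y)-\varphi(\Phi_{-s}x)\big)\,ds .
\]
A \emph{holonomy} is a homeomorphism $\gamma:U\to V$ between open subsets of center stable leaves, obtained by sliding along unstable paths of bounded length. For the horocyclic flow these are the maps $x\mapsto\Phi^u_{t(x)}(x)$.

\begin{definition}
A \emph{transverse measure} $\mu$ is a choice of a Radon measure on each center stable leaf. It is \emph{quasi-invariant with Jacobian $\Delta$} if for every holonomy $\gamma:U\to V$ and every Borel set $A\subset U$,
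\[
\mu(\gamma A)=\int_A\Delta(x,\gamma x)\,d\mu(x).
\]
We denote by $\mathcal Q$ the cone of these measures, zero included.
\end{definition}

The functions $\Delta(x,\gamma x)$ form the Jacobian that \cite{CRH} associates to $h$. The definition there allows a constant factor, which the identity holonomy forces to be $1$.

\begin{theoremA}
There is a non-zero transverse measure $\mu^{cs}$ that is quasi-invariant with Jacobian $\Delta$, and every other one is a constant multiple of it.
\end{theoremA}

For the horocyclic flow this can be phrased in terms of measures on $M$.

\begin{corollaryA}
If $E^u$ is one-dimensional and orientable, then $\Phi^u$ has exactly one conformal probability, that is, one probability $\mm$ with $\mm(\Phi^u_sA)=\int_A\Delta(x,\Phi^u_sx)\,d\mm(x)$ for all $s\in\R$ and all Borel $A\subset M$.
\end{corollaryA}

\paragraph{Equilibrium States}
Exactly one $\Phi$-invariant probability maximizes $h_\mm(\Phi_1)+\int\varphi\,d\mm$ \cite{BR}; it is the equilibrium state $\mm_\varphi$. The second result recognizes it among all probabilities, invariant or not.

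Let $\nu=\{\nu_x\}_{x\in M}$, with $\nu_x$ a Radon measure on $W^u(x)$. We say that $\mm$ \emph{has conditionals $\nu$ on} a measurable partition $\xi$ if $\mm^\xi_x=\nu_x(\,\cdot\,|\,\xi(x))$ for $\mm$-a.e.\ $x$. We say that $\mm$ \emph{has conditionals $\nu$} if this holds for the partition of each foliation box into unstable plaques. Following \cite{CRH}, $\xi$ is an \emph{SLY partition} if it refines $\Phi_1\xi$ and $\xi(x)$ is a neighborhood of $x$ in $W^u(x)$ for $\mm$-a.e.\ $x$. We write $\xi^n=\Phi_n\xi$.

\begin{theoremB}
There is a family $\nu^u=\{\nu^u_x\}_{x\in M}$ of Radon measures on the unstable leaves such that, for any probability $\mm$ on $M$, the following hold.
\begin{enumerate}
\item[a)] $\mm$ has conditionals $\nu^u$ if and only if $\mm=\mm_\varphi$.
\item[b)] Let $\xi$ be an SLY partition whose atoms $\xi^n(x)$ increase to $W^u(x)$ for $\mm$-a.e.\ $x$. If $\mm$ has conditionals $\nu^u$ on every $\xi^n$, $n\geq0$, then $\mm=\mm_\varphi$.
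\end{enumerate}
\end{theoremB}

\begin{remark}
Theorem B of \cite{CRH} mentions only the conditionals on $\xi$. Its proof uses those on every $\xi^n$, and also that the atoms become large. Both facts are automatic for invariant $\mm$, but in general they must be assumed, as we do in b). Indeed, conditioning $\mm_\varphi$ on a union of atoms of $\xi$ changes the measure and not its conditionals on $\xi$. As for the growth of atoms, take an open disc $D$ in a leaf $W^u(x)$ whose iterates under $\Phi_1$ are distinct, and let $\xi$ consist of the discs $\Phi_nD$, $n\in\mathbb Z$, and of single points. Then $\nu^u_x(\,\cdot\,|D)$ has conditionals $\nu^u$ on every $\xi^n=\xi$.
\end{remark}

\paragraph{Comparison with existing literature}
Theorem A goes back to Babillot and Ledrappier \cite{BL}, who used symbolic dynamics, as did \cite{BM}. Schapira \cite{Sch04} gave a geometric proof for geodesic flows in negative curvature, based on the product structure and the mixing of $\mm_\varphi$. In \cite{CRH} one starts from the leaf measures and the equilibrium state of \cite{CRHcenter} (see also Haydn \cite{Haydn}), and shows that averages over unstable intervals converge uniformly. This takes mixing, a subdivision of long intervals, and estimates for the pieces left over. Theorem B follows, and from it Theorem A. The later article \cite{CRHrigid} treats metric Anosov flows in any dimension, through a symbolic model and its transfer operator. The short proofs of Coud\`ene \cite{Cou} and Schapira \cite{Sch16} concern the invariant case, and they too begin with a measure already constructed.

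Here we prove Theorem A first, and replace the averages by finite sums, for which no measure is needed. Every element of $\mathcal Q$ is exactly an integral of these sums (Lemma \ref{lem:rep}), and their normalized limits are again in $\mathcal Q$ (Proposition \ref{pro:limit}). The second fact gives existence, and the two together give uniqueness by a maximum principle. The leaf measures of Theorem B come from the same limit. Thermodynamic formalism enters only in the last step of Theorem B, to identify the resulting measure with $\mm_\varphi$.

Several ingredients are borrowed. Combining equicontinuity, an extremum and minimality is the idea of Marcus \cite{Marcus}, also followed in \cite{CRH}. Normalized limits of functionals on leaves, with a bound like Lemma \ref{lem:bound}, are due to Margulis \cite{Mar}. Limits of sums of Dirac masses were used by Patterson \cite{Pat} to build conformal measures and by Plante \cite{Plante75} to build transverse ones, and Killough and Putnam \cite{KP} obtain the Bowen measure of a Smale space by counting heteroclinic points. Lemma \ref{lem:product} and the use of the Gibbs property \cite{Bowen} are standard. What this note adds is the uniqueness argument carried out on the sums themselves.

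\section{Measures along center stable leaves}

We collect the notation and two elementary properties of $\mathcal Q$. For the invariant foliations and their local product structure see \cite{FH}.

\smallskip
\noindent\textbf{Notation.} For $*\in\{u,cs\}$, $d^*$ is the distance inside a leaf and $W^*(x,r)$ is the corresponding ball. Subsets of leaves carry the leaf topology. The space $\mathcal C^*$ consists of the functions on $M$ that vanish outside finitely many $*$-leaves and are continuous with compact support on each of these. A transverse measure is the same thing as a positive linear functional on $\Ccs$. The constant $C$ may change from line to line.
\smallskip

Let $S_t(x)=\int_0^t\varphi(\Phi_sx)\,ds$, and let $\alpha$ be a H\"older exponent of $\varphi$. On each unstable leaf $\Delta(x,y)\Delta(y,z)=\Delta(x,z)$, and
\begin{equation}\label{eq:Delta}
|\log\Delta(x,y)|\leq C\,d^u(x,y)^\alpha,\qquad
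\Delta(\Phi_tx,\Phi_ty)=e^{S_t(y)-S_t(x)}\Delta(x,y).
\end{equation}
Nearby points of a center stable leaf differ by a short stable path followed by a short orbit segment. Hence for each $\ep>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:cs}
d^{cs}(y,y')<\delta\ \Longrightarrow\ d^{cs}(\Phi_ty,\Phi_ty')<\ep\ \text{ and }\ |S_t(y)-S_t(y')|<\ep\quad\text{for all }t\geq0 .
\end{equation}

Write $[x,z]=W^u_{\rm loc}(x)\cap W^{cs}_{\rm loc}(z)$. A \emph{box} is an open set $B=[T,D]\cong T\times D$, where $T\subset W^{cs}(p)$ and $D\subset W^u(p)$ are small open topological discs containing $p$. Its unstable plaques are $D_x=[x,D]$ and its center stable plaques are $[T,z]$; we take them of diameter less than $1$. We call $T$ the \emph{base}; any center stable plaque can play this role. For either foliation, a subset of a leaf of diameter at most $R$ meets a number of plaques of $B$ in that leaf which is bounded in terms of $B$ and $R$. For $F\in\mathcal C_c(B)$ and $x\in T$ define
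\[
F_x=F\cdot\Delta(x,\cdot)\cdot\one_{D_x}\in\Cu .
\]

Fix a cover of $M$ by boxes $B_1,\dots,B_k$ with disjoint bases $T_1,\dots,T_k$, and a partition of unity $\chi^i\in\mathcal C_c(B_i)$. Let $\Sigma=\bigcup_iT_i$, and for $x\in T_i$ abbreviate $\chi_x=(\chi^i)_x$.

\begin{definition}
For $f\in\Ccs$, $\psi\in\Cu$, $t\in\R$ and $n\in\mathbb N$ let
\[
L_tf=e^{S_t}\cdot f\circ\Phi_t,\qquad \pr{\psi}{f}_n=\sum_{y\in M}\psi(y)\,L_nf(y).
\]
\end{definition}

The sum is finite because the two foliations are transverse. We use the same notation for indicator functions of bounded subsets of leaves.

The operators $L_t$ form a group acting on $\Ccs$. For a holonomy $\gamma:U\to V$ and $f\in\mathcal C_c(V)$ put $\gamma^*f(x)=\Delta(x,\gamma x)f(\gamma x)$, extended by zero outside $U$. Then $\mu\in\mathcal Q$ means that $\mu(\gamma^*f)=\mu(f)$ for all such $\gamma$ and $f$. By \eqref{eq:Delta},
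\begin{equation}\label{eq:commute}
L_t\gamma^*f=\gamma_t^*L_tf,\qquad\text{where }\gamma_t=\Phi_{-t}\circ\gamma\circ\Phi_t .
\end{equation}
As $\gamma_t$ is a holonomy, $\mu\in\mathcal Q$ implies $\mu\circ L_t\in\mathcal Q$ for every $t\in\R$.

\begin{lemma}\label{lem:rep}
Let $\mu\in\mathcal Q$ and $\mu_n=\mu\circ L_{-n}$. For every $f\in\Ccs$,
\[
\mu(f)=\int_\Sigma\pr{\chi_x}{f}_n\,d\mu_n(x).
\]
\end{lemma}

\begin{proof}
The function $\chi^if$ is carried by finitely many center stable plaques of $B_i$. Apply quasi-invariance to the holonomy $x\mapsto[x,z]$ from $T_i$ onto each of them, and add. This gives $\mu(\chi^if)=\int_{T_i}\pr{\chi_x}{f}_0\,d\mu(x)$, and summing over $i$ proves the case $n=0$. For general $n$, apply this case to $\mu_n$ and $L_nf$.
\end{proof}

The proof of Theorem A uses the density of leaves only through the next lemma.

\begin{lemma}\label{lem:minimal}
Let $K$ be a finite union of compact subsets of center stable leaves, and $U$ a non-empty open subset of such a leaf. There is $c>0$ such that $\mu(U)\geq c\,\mu(K)$ for all $\mu\in\mathcal Q$.
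\end{lemma}

\begin{proof}
Every unstable leaf is dense, so it meets $U$. Thus $K$ is covered by the images of finitely many holonomies with domain in $U$, and their Jacobians are bounded by \eqref{eq:Delta}.
\end{proof}

\section{Limits of the intersection sums}

Fix a non-negative $f_0\in\Ccs$ with $f_0\geq1$ on $\Sigma$. We normalize the sums by
\[
Z_n=\sup_{x\in\Sigma}\pr{\chi_x}{f_0}_n\in(0,\infty).
\]

\begin{lemma}\label{lem:bound}
Let $E$ be a bounded subset of an unstable leaf and $K$ a bounded subset of a center stable leaf. Then $\pr{\one_E}{\one_K}_n\leq CZ_n$ for all $n\geq0$, where $C$ depends only on $K$ and on the diameter of $E$.
\end{lemma}

\begin{proof}
We may assume that $K$ is a center stable plaque of some $B_i$, since finitely many of these cover it. Let $\gamma:K\to T_i$ be the projection inside $B_i$. The injective map $\gamma_n$ sends $E\cap\Phi_{-n}K$ into $\Phi_{-n}\Sigma$ and moves points by less than $1$. By \eqref{eq:Delta} it changes $S_n$ by a bounded amount. Hence
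\[
\pr{\one_E}{\one_K}_n\leq C\pr{\one_{E'}}{f_0}_n,
\]
where $E'$ is the $1$-neighborhood of $E$ in its leaf. The set $E'$ meets a bounded number of unstable plaques $D_{x_1},\dots,D_{x_N}$ of the cover, with $x_j\in\Sigma$. Since $\sum_i\chi^i=1$ we have $\one_{E'}\leq C\sum_j\chi_{x_j}$, so the right side is at most $CNZ_n$.
\end{proof}

Fix a free ultrafilter $\omega$ on $\mathbb N$. By the lemma, the limit
\[
\pr{\psi}{f}=\lim_{n\to\omega}Z_n^{-1}\pr{\psi}{f}_n
\]
exists for all $\psi\in\Cu$ and $f\in\Ccs$. It is bilinear, and non-negative when $\psi,f\geq0$.

\begin{proposition}\label{pro:limit}\leavevmode
\begin{enumerate}
\item[a)] If $\psi\in\Cu$ is non-negative, then $\pr{\psi}{\cdot}\in\mathcal Q$.
\item[b)] Let $B=[T,D]$ be a box, $F\in\mathcal C_c(B)$ and $f\in\Ccs$. Then $x\mapsto\pr{F_x}{f}$ belongs to $\mathcal C_c(T)$, and the limit defining it is uniform in $x$.
\end{enumerate}
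\end{proposition}

\begin{proof}
a) Let $\gamma:U\to V$ be a holonomy and $f\in\mathcal C_c(V)$. By \eqref{eq:commute} and the substitution $w=\gamma_ny$,
\[
\pr{\psi}{\gamma^*f-f}_n=\sum_{w\in\Phi_{-n}V}\Big(\psi(\gamma_n^{-1}w)\,\Delta(\gamma_n^{-1}w,w)-\psi(w)\Big)L_nf(w).
\]
We have $d^u(\gamma_n^{-1}w,w)\leq C\lambda^n$. So the expression in parentheses tends to zero uniformly, and for large $n$ it vanishes outside the $1$-neighborhood of the support of $\psi$. By Lemma \ref{lem:bound} the sum is $o(Z_n)$.

b) Write
\[
\pr{F_x}{f}_n=\sum_{z\in D}F_x([x,z])\cdot e^{S_n([x,z])}\cdot f(\Phi_n[x,z]).
\]
Let $0<\ep<1$, and replace $x$ by a nearby $x'\in T$. Then $d^{cs}([x,z],[x',z])$ is small uniformly in $z$. By uniform continuity and \eqref{eq:cs}, if $x'$ is close enough to $x$ then, for all $z$ and $n$, the first and third factors change by at most $\ep$, and the logarithm of the second changes by at most $\ep$. Moreover, the third factor vanishes for both $x$ and $x'$ unless $\Phi_n[x,z]$ lies in the $1$-neighborhood $K$ of the support of $f$. By Lemma \ref{lem:bound},
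\[
\big|\pr{F_x}{f}_n-\pr{F_{x'}}{f}_n\big|\leq C\ep\,\pr{\one_{D_x}}{\one_K}_n\leq C\ep Z_n .
\]
The functions $x\mapsto Z_n^{-1}\pr{F_x}{f}_n$ are therefore equicontinuous, and they vanish outside a fixed compact subset of $T$. Their pointwise convergence along $\omega$ is then uniform.
\end{proof}

\section{Existence and uniqueness: theorems A and B}

\begin{proof}[Proof of Theorem A]
By the choice of $Z_n$ and Proposition \ref{pro:limit}\,b), there is $x_0\in\Sigma$ with $\pr{\chi_{x_0}}{f_0}=1$. By part a),
\[
\mu^{cs}=\pr{\chi_{x_0}}{\cdot}
\]
belongs to $\mathcal Q_1=\{\mu\in\mathcal Q:\mu(f_0)=1\}$. This proves existence.

By Lemma \ref{lem:minimal}, each non-zero element of $\mathcal Q$ has a multiple in $\mathcal Q_1$, and for each $f\in\Ccs$ the number $a=\sup_{\mu\in\mathcal Q_1}\mu(f)$ is finite. We claim that $\mu^{cs}(f)=a$. Applied to $f$ and $-f$, the claim gives $\mu(f)=\mu^{cs}(f)$ for all $\mu\in\mathcal Q_1$, which is uniqueness.

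Let $g=af_0-f$. Then $\mu(g)\geq0$ for all $\mu\in\mathcal Q$, and $\inf_{\mu\in\mathcal Q_1}\mu(g)=0$. By Proposition \ref{pro:limit}, the function $G(x)=\pr{\chi_x}{g}$ is non-negative and continuous on $\Sigma$. If the claim fails then $G(x_0)>0$, so $G\geq2\delta>0$ on some non-empty open set $U\subset\Sigma$. Take $c>0$ such that $\mu(U)\geq c\,\mu(\Sigma)$ for all $\mu\in\mathcal Q$, and then $n$ such that $|Z_n^{-1}\pr{\chi_x}{g}_n-G(x)|\leq c\delta$ on $\Sigma$. For every $\mu\in\mathcal Q_1$ we have $\mu_n\in\mathcal Q$, and Lemma \ref{lem:rep}, applied first to $g$ and then to $f_0$, yields
\[
\mu(g)\ \geq\ Z_n\big(2\delta\,\mu_n(U)-c\delta\,\mu_n(\Sigma)\big)\ \geq\ c\delta\,Z_n\,\mu_n(\Sigma)\ \geq\ c\delta\,\mu(f_0)=c\delta .
\]
This contradicts $\inf_{\mu\in\mathcal Q_1}\mu(g)=0$.
\end{proof}

\subsection{From transverse measures to measures on $M$}

The other two results follow from Theorem A by the usual local product construction.

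\begin{lemma}\label{lem:product}
Let $\eta$ be a choice of a Radon measure of full support on each unstable leaf. Assume that $I_BF(x):=\eta(F_x)$ is continuous in $x$, for every box $B$ and every $F\in\mathcal C_c(B)$. Then exactly one probability $\mm$ on $M$ has conditionals $\eta_x=\Delta(x,\cdot)\,\eta$. Up to a global constant, it is given in each box $B=[T,D]$ by
\begin{equation}\label{eq:product}
\mm(A)=\int_T\eta_x(A\cap D_x)\,d\mu^{cs}(x),\qquad A\subset B .
\end{equation}
\end{lemma}

\begin{proof}
A finite measure $\mm$ has these conditionals exactly when each box $B$ has a Radon measure $\theta_B$ on its base with $\mm(F)=\theta_B(I_BF)$ for $F\in\mathcal C_c(B)$. Namely, $\theta_B$ is the projection of $\mm|_B$ divided by $\eta_x(D_x)$.

Let $B,B'$ be boxes, with projections $\pi,\pi'$ onto their bases. On a small box $V\subset B\cap B'$ we have $\pi'=\gamma\circ\pi$ for a holonomy $\gamma$, and the cocycle identity for $\Delta$ gives
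\[
I_BF=\gamma^*I_{B'}F,\qquad F\in\mathcal C_c(V).
\]
Since $\mu^{cs}\in\mathcal Q$, the measures $\mu^{cs}\circ I_B$ agree on overlaps. So \eqref{eq:product} defines a non-zero finite measure with the required conditionals.

Conversely, let $\mm$ have these conditionals. Then $\theta_B(\gamma^*f)=\theta_{B'}(f)$ whenever $f=I_{B'}F$ with $F\in\mathcal C_c(V)$. Every $f\in\mathcal C_c(\pi'V)$ has this form: choose $F_1\in\mathcal C_c(V)$ with $I_{B'}F_1>0$ on the support of $f$, and take $F=F_1\cdot(f/I_{B'}F_1)\circ\pi'$. Near a common point of two bases $\gamma$ is the identity, so the $\theta_B$ are restrictions of a single transverse measure. This measure is in $\mathcal Q$, because every holonomy is locally a composition of maps $\gamma$ as above. By Theorem A it is a multiple of $\mu^{cs}$.
\end{proof}

\begin{proof}[Proof of Corollary A]
Let $\eta=ds$ be the time measure on the orbits of $\Phi^u$, and use the coordinates $(x,s)\mapsto\Phi^u_sx$, $x\in T$, in each box. A probability $\mm$ is conformal if and only if, in every box, $\Delta(x,\Phi^u_sx)^{-1}\mm$ is locally invariant under translations in $s$, that is, of the form $d\theta(x)\,ds$. This says that $\mm$ has conditionals $\eta_x$, and Lemma \ref{lem:product} applies.
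\end{proof}

\subsection{The unstable measures and the equilibrium state}

We now read the limit $\pr{\cdot}{\cdot}$ in its other variable. Define Radon measures on the unstable leaves by
\[
\mu^u(\psi)=\pr{\psi}{f_0},\qquad \nu^u_x=\Delta(x,\cdot)\,\mu^u|_{W^u(x)} .
\]

\begin{lemma}\label{lem:nu}
There is $P\in\R$ such that, for all $t\in\R$ and all Borel sets $A\subset W^{cs}(x)$, $E\subset W^u(x)$,
\begin{equation}\label{eq:scaling}
\mu^{cs}(\Phi_tA)=\int_Ae^{S_t-Pt}\,d\mu^{cs},\qquad
\nu^u_{\Phi_tx}(\Phi_tE)=e^{Pt-S_t(x)}\,\nu^u_x(E).
\end{equation}
For each $r>0$, the numbers $\nu^u_x(W^u(x,r))$, $x\in M$, lie between two positive constants.
\end{lemma}

\begin{proof}
By Theorem A, $\mu^{cs}\circ L_t$ is a multiple of $\mu^{cs}$. The factor $\mu^{cs}(L_tf_0)$ is positive, continuous and multiplicative in $t$, so it equals $e^{Pt}$ for some $P$. This is the first formula. Theorem A and Proposition \ref{pro:limit}\,a) also give $\pr{\psi}{f}=\mu^u(\psi)\,\mu^{cs}(f)$. Changing variables in the finite sums, we get
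\[
\mu^u\big((e^{S_t}\psi)\circ\Phi_{-t}\big)=\pr{\psi}{L_tf_0}=e^{Pt}\mu^u(\psi).
\]
Hence $\mu^u(\Phi_tE)=\int_Ee^{Pt-S_t}\,d\mu^u$, and \eqref{eq:Delta} gives the second formula.

The upper bound follows from Lemma \ref{lem:bound}. For the lower bound, note that $\mu^u(\chi_x)>1/2$ for $x$ in a neighborhood $U\subset\Sigma$ of $x_0$. By density of the leaves and compactness of $M$, there is $R$ such that every unstable ball of radius $R$ contains a plaque $D_x$ with $x\in U$. This settles the case $r=R$. For general $r$, fix $t\geq0$ with $\lambda^tR\leq r$. Then $\Phi_tW^u(x,r)\supset W^u(\Phi_tx,R)$, and \eqref{eq:scaling} applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
a) By Proposition \ref{pro:limit}\,b) and Lemma \ref{lem:nu}, we can apply Lemma \ref{lem:product} to $\eta=\mu^u$. So exactly one probability $\mm$ has conditionals $\nu^u$, and it remains to see that $\mm=\mm_\varphi$. By \eqref{eq:product} and Lemma \ref{lem:minimal}, $\mm$ has full support. It is $\Phi$-invariant because the two factors in \eqref{eq:scaling} cancel in \eqref{eq:product}.

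For small $r>0$ let
\[
Q_n(p,r)=\bigcup_{y\in W^{cs}(p,r)}\Phi_{-n}W^u(\Phi_ny,r).
\]
Below, $\asymp$ means equality up to a factor bounded independently of $n$, $p$ and $y$. By Lemma \ref{lem:nu} and \eqref{eq:cs}, the piece through $y$ has $\nu^u_y$-measure $\asymp e^{S_n(p)-Pn}$. Integrating with \eqref{eq:product},
\begin{equation}\label{eq:Gibbs}
\mm(Q_n(p,r))\asymp e^{S_n(p)-Pn}\,\mm(Q_0(p,r))\asymp e^{S_n(p)-Pn}.
\end{equation}
The last step holds because $Q_0(p,r)$ contains a ball whose radius does not depend on $p$.

The same estimate holds for the Bowen balls $B_n(p,\ep)=\{q:d(\Phi_sp,\Phi_sq)<\ep\text{ for }0\leq s\leq n\}$ with $\ep$ small. Indeed, \eqref{eq:cs} gives $Q_n(p,r)\subset B_n(p,\ep)$ when $r$ is small in terms of $\ep$. The reverse inclusion holds when $\ep$ is small in terms of $r$: for $q\in B_n(p,\ep)$ and $y=[q,p]$, the orbits of $y$ and $q$ stay close up to time $n$ by \eqref{eq:cs}, so their unstable distance, which starts small and varies continuously, cannot reach $r$.

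We finish with the classical argument of \cite{Bowen}. If $X$ is $(n,2\ep)$-separated for $\Phi_1$, the balls $B_n(p,\ep)$, $p\in X$, are disjoint, so \eqref{eq:Gibbs} gives $\sum_{p\in X}e^{S_n(p)}\leq Ce^{Pn}$. The topological pressure of $(\Phi_1,S_1)$ is thus at most $P$. By the variational principle \cite{Walters}, this pressure bounds $h_{\mm'}(\Phi_1)+\int\varphi\,d\mm'$ from above for every $\Phi$-invariant probability $\mm'$. On the other hand, let $\mathcal A$ be a finite partition of small diameter and $\mathcal A_n=\bigvee_{j=0}^{n-1}\Phi_{-j}\mathcal A$. Then $\mathcal A_n(p)\subset B_n(p,\ep)$, and \eqref{eq:Gibbs} gives
\[
H_\mm(\mathcal A_n)=-\int\log\mm(\mathcal A_n(p))\,d\mm(p)\geq nP-n\int\varphi\,d\mm-C .
\]
So $h_\mm(\Phi_1)+\int\varphi\,d\mm\geq P$, and $\mm=\mm_\varphi$.

b) Now let $\mm$ and $\xi$ be as in b), and let $\zeta$ be the partition of a box $B$ into unstable plaques. For $\mm$-a.e.\ $x\in B$ the sets $A_n=\zeta(x)\cap\xi^n(x)$ increase to $\zeta(x)$, so for large $n$ they have positive measure for both $\mm^\zeta_x$ and $\nu^u_x$. By transitivity of conditional measures, the conditional of $\mm$ on $\zeta\vee\xi^n$ can be computed from either partition. For a.e.\ $x\in B$ and large $n$ this gives
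\[
\mm^\zeta_x(\,\cdot\,|A_n)=\mm^{\xi^n}_x(\,\cdot\,|A_n)=\nu^u_x(\,\cdot\,|A_n).
\]
Letting $n\to\infty$ we obtain $\mm^\zeta_x=\nu^u_x(\,\cdot\,|\zeta(x))$. Thus $\mm$ has conditionals $\nu^u$, and a) applies.
\end{proof}

\end{document}
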